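\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,bm,fullpage,hyperref}

\newtheorem*{alb-conj}{Albertson's Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{thmOne}{Theorem 1}
\newtheorem*{thmTwo}{Theorem 2}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\tr}{tr}
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}

\title{Albertson's Conjecture via Winding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albertson's Conjecture says that no graph of chromatic number $r$ can be drawn with fewer crossings than $K_r$ needs. Cranston proved it for $r\le 24$, and for critical graphs in two ranges of orders. It was then proved in full by Sadhu, and more briefly by Hungerl\"ander, who deduced it from a linear lower bound on the crossing number. We give a simpler proof of that bound, and hence of the conjecture. The bound becomes a comparison between the dimensions of two explicit vector spaces. The argument needs no intersection pairing on cycles, no stresses or motions of frameworks, and no computer.
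\end{abstract}

\section{Introduction}
\label{intro-sec}

All graphs here are finite and simple. We write $\Cr(G)$ for the least number of crossings in a drawing of $G$ in the plane, $\chi(G)$ for the chromatic number of $G$, and $|G|$ for its number of vertices. By the Four Color Theorem, a graph that needs five colors also needs a crossing, just as $K_5$ does. Albertson proposed that the complete graph is extremal for every number of colors.

\begin{alb-conj}[\cite{ACF}]
Every graph $G$ with $\chi(G)\ge r$ satisfies $\Cr(G)\ge\Cr(K_r)$.
\end{alb-conj}

Call $G$ \emph{$r$-critical} if it needs $r$ colors but all its proper subgraphs need fewer. Passing to a subgraph never raises the crossing number, so only critical graphs matter. Albertson, Cranston, and Fox~\cite{ACF} settled the cases $r\le12$, Bar\'at and T\'oth~\cite{BT} reached $16$, and Ackerman~\cite{ackerman} reached $18$. Cranston~\cite{cranston} then proved two theorems, each giving $\Cr(G)\ge\Cr(K_r)$ for an $r$-critical graph $G$. The first covers the orders $1.212r\le|G|\le1.768r$ and $|G|\ge2.812r$. The second covers all $r\le26$, apart from the pairs $(r,|G|)=(25,48)$, $(26,50)$, and $(26,51)$. His proofs apply an inequality of B\"ungener and Kaufmann~\cite{BK} to random subgraphs, and end with numerical estimates and a computer-generated table. In 2026, Cao and Mehat~\cite{CM} reached $r\le29$, and Sadhu~\cite{sadhu} proved the whole conjecture. The simplest earlier proof that we know is due to Hungerl\"ander~\cite{hung}, and builds on OpenAI's determination of $\Cr(K_r)$~\cite{openai}.

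In this note we give a simpler proof of the following two statements. The first contains both of Cranston's theorems, and removes the three exceptional pairs. The second is Hungerl\"ander's inequality \cite[Theorem~1]{hung}, in the case that we need.

\begin{thm}
\label{thm1}
For every $r$, if $G$ is $r$-critical, then $\Cr(G)\ge\Cr(K_r)$.
\end{thm}

\begin{thm}
\label{thm2}
Let $k\ge2$. If $G$ has $n$ vertices, $m$ edges, and minimum degree at least $k$, then
\[
\Cr(G)\ge\binom k2\left(m-(k+1)n+\binom{k+2}2\right).
\]
\end{thm}

We prove Theorem~\ref{thm2} from scratch. To deduce Theorem~\ref{thm1} we quote the cases $r\le10$, an edge bound of Dirac, and the classical drawings of $K_r$ (see~\cite{HH}), which give
\begin{equation}
\label{hill}
\Cr(K_r)\le\frac14\floor{\frac r2}\floor{\frac{r-1}2}\floor{\frac{r-2}2}\floor{\frac{r-3}2}.
\end{equation}

The proof has three parts. (1) In Section~\ref{potential-sec} we define a \emph{potential}, a certain assignment of polynomials to the faces of a drawing, and show that every potential is zero. (2) In Section~\ref{count-sec} we use winding numbers to show that a drawing with too few crossings would have a nonzero potential. (3) In Section~\ref{critical-sec} we apply the resulting inequality with one value of $k$, which works for every order of $G$.

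We should say what is borrowed and what is new. The algebraic treatment of crossings goes back to Tutte~\cite{tutte}. From~\cite{openai} come the ideas of naming vertices by numbers, evaluating polynomials at crossings, gaining a factor of $2$ from an isotropic subspace, and lowering degrees by division. Section~\ref{potential-sec} is a condensed form of Hungerl\"ander's Lemmas~8, 9, and~12, and the use of Dirac's bound follows his Proposition~15.

The new part is the count in Section~\ref{count-sec}. Hungerl\"ander starts from an intersection pairing on cycles, which has correction terms at the vertices; its key property is quoted from~\cite{openai} (see also~\cite{balko}). He evaluates only stresses of a framework on the moment curve. His evaluation map can have a kernel, which he bounds by a second map into the motions of the framework, and then offsets against the surplus of stresses. We put no constraint on the unknowns. Instead we record, at each vertex, the two ways in which they can fail to define a potential. These two records turn out to be dual to each other, just like the two evaluations at a crossing. So a single injective map gives the bound, and the pairing, the stresses, the motions, and the kernel estimate all drop out. The induction also gets shorter, since the conditions defining a potential reproduce themselves directly.

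\section{Excluding nonzero potentials}
\label{potential-sec}

In this section and the next, $G$ is a graph with minimum degree at least $k$, where $k\ge2$. We name its vertices by distinct real numbers, orient its edges arbitrarily, and fix a drawing with $\Cr(G)$ crossings. As usual, we may assume that edges are simple polygonal arcs, that edges with a common end do not cross, and that two edges cross at most once, at a point where both are straight and which lies on no third edge. A \emph{face} is a component of the complement of the drawing. A \emph{corner} at a vertex $v$ is a small sector between two consecutive edges at $v$.

Let $P_j$ be the space of real symmetric polynomials $Q(z,w)$ with degree at most $j$ in each variable. These are the polynomials of total degree at most $j$ in $z+w$ and $zw$, so $\dim P_j=\binom{j+2}2$. For real $a$, let $\ell_a:=(z-a)(w-a)$. The $\ell_a$ span $P_1$, so the products $\ell_{a_1}\cdots\ell_{a_j}$ span $P_j$. We say that $Q$ \emph{vanishes at $a$} if $Q(a,w)=0$ for all $w$. By symmetry, this means that $\ell_a$ divides $Q$.

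For an edge $e=uv$, let $Q(e):=Q(u,v)$ and $\ell_e:=\ell_u\ell_v$. Note that $\ell_e(s,t)=\ell_s(e)\ell_t(e)$. In particular, $\ell_e(f)=\ell_f(e)$ for all edges $e$ and $f$, and this number is $0$ exactly when $e$ and $f$ share an end.

We first need a fact about linear maps $W\colon P_k\to P_{k-2}$. Write
\[
W[a_1,\ldots,a_k]:=W(\ell_{a_1}\cdots\ell_{a_k}).
\]
This expression determines $W$. It is symmetric in the $a_i$, and is a polynomial of degree at most $2$ in each of them. Define a linear map $\widehat W\colon P_{k-2}\to P_k$ by
\[
\widehat W(Q)(s,t):=W(\ell_s\ell_tQ)(s,t).
\]
The right side does lie in $P_k$, because $\ell_s\ell_t$ is a polynomial of total degree $2$ in $s+t$ and $st$, with coefficients in $P_2$.

\begin{lem}
\label{roots-lem}
(a) If $\widehat W(Q)$ vanishes at $v$ for all $Q$, then $W[v,a_2,\ldots,a_k]$ vanishes at $v$ for all $a_2,\ldots,a_k$.

(b) Every linear map $P_{k-2}\to P_k$ equals $\widehat W$ for exactly one $W$.
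\end{lem}

\begin{proof}
By continuity it suffices to consider distinct $a_i$. In (a), the polynomial $w\mapsto W[v,a_2,\ldots,a_k](v,w)$ has degree at most $k-2$, and by hypothesis it has the $k-1$ roots $a_2,\ldots,a_k$. So it is zero. For (b), suppose that $\widehat W=0$. By (a), the polynomial $W[a_1,\ldots,a_k]\in P_{k-2}$ vanishes at each of $a_1,\ldots,a_k$, so it is zero. Thus $W\mapsto\widehat W$ is an injective linear map between two spaces of equal dimension.
\end{proof}

A \emph{$k$-potential} assigns a linear map $U_p\colon P_{k-2}\to P_k$ to each face $p$, and a polynomial $J_e\in P_k$ to each edge $e$, so that the following hold for all $Q\in P_{k-2}$.
\begin{enumerate}
\item[(P1)] If $p$ and $q$ lie on the left and right of a piece of $e$, then $U_p(Q)-U_q(Q)=Q(e)J_e$.
\item[(P2)] If $f$ crosses $e$, then $J_e(f)=0$.
\item[(P3)] If $p$ has a corner at $v$, then $U_p(Q)$ vanishes at $v$.
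\end{enumerate}

\begin{lem}
\label{potential-lem}
Every $k$-potential is zero.
\end{lem}

\begin{proof}
We use induction on $k$. The idea is that dividing each $J_e$ by $\ell_e$ yields a $(k-2)$-potential.

Apply (P1) with $Q=1$ near an end of $e$. By (P3), $J_e$ vanishes at that end. This holds for both ends, so $J_e=\ell_eF_e$ with $F_e\in P_{k-2}$. By (P2), we have $F_e(f)=0$ whenever $f$ crosses $e$. Use Lemma~\ref{roots-lem}(b) to write $U_p=\widehat{W_p}$. If $W(Q)=Q(e)F_e$, then $\widehat W(Q)=Q(e)J_e$. So uniqueness turns (P1) into
\begin{equation}
\label{jump}
W_p(Q)-W_q(Q)=Q(e)F_e\qquad\text{for all }Q\in P_k.
\end{equation}
By (P3) and Lemma~\ref{roots-lem}(a),
\begin{equation}
\label{corner}
W_p[v,a_2,\ldots,a_k]\text{ vanishes at $v$ whenever $p$ has a corner at $v$.}
\end{equation}

Now we show that \eqref{corner} stays true when its first entry is arbitrary. Fix a corner of $p$ at $v$. A \emph{fan} is a set $S$ of at most $k-1$ neighbors of $v$, consisting of the first few clockwise from this corner and the first few counterclockwise (possibly none). We claim that, for each fan $S$,
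\[
W_p[S,b_1,\ldots,b_{k-|S|}]\text{ vanishes at $v$ for all real $b_i$.}
\]

First let $|S|=k-1$, and let $u\in S$. Walk from the corner around $v$ to the edge $vu$, crossing only edges with an end in $S$. Then walk alongside $vu$ to a corner at $u$, in some face $p'$, crossing only edges that cross $vu$. By \eqref{jump}, the number $W_{\bullet}[S,b_1](v,u)$ does not change along the way: at an edge $e$ of the first kind $\prod_{a\in S}\ell_a(e)=0$, and at one of the second kind $F_e(v,u)=0$. In $p'$ this number is $0$, by \eqref{corner} applied at $u$. Hence $w\mapsto W_p[S,b_1](v,w)$ has the $k-1$ roots $u\in S$. Its degree is at most $k-2$, so it is zero.

For smaller fans we use downward induction on $|S|$. Let $u'$ and $u''$ be the next neighbors of $v$ beyond $S$ in the two directions. They are distinct, since $v$ has at least $k\ge|S|+2$ neighbors. As a polynomial in $b_1$, the expression $W_p[S,b_1,\ldots](v,w)$ has degree at most $2$. It has the roots $u'$ and $u''$ by induction, and the root $v$ by \eqref{corner}. So it is zero, which proves the claim.

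The empty fan shows that $W_p(Q)$ vanishes at $v$ for all $Q\in P_k$. As in the second paragraph of this proof, it follows from \eqref{jump} that $\ell_e$ divides $F_e$. If $k\le3$, this forces $F_e=0$. If $k\ge4$, then the restrictions of the $W_p$ to $P_{k-4}$, together with the $F_e$, form a $(k-2)$-potential, and so again $F_e=0$. Thus every $J_e$ is zero, and $U_p$ does not depend on $p$. By (P3), the polynomial $U_p(Q)\in P_k$ vanishes at all vertices. There are at least $k+1$ of these, so $U_p=0$.
\end{proof}

\section{Counting crossings with winding numbers}
\label{count-sec}

For a point $p$ not on the edge $e$, let $2\pi\theta(e,p)$ be the signed angle, measured counterclockwise, that $e$ sweeps out as seen from $p$. This is continuous in $p$ away from $e$. Summing $\theta(e,p)$ along a cycle gives the winding number of the cycle around $p$. A \emph{circulation} is a function $\varphi$ on the edges with inflow equal to outflow at each vertex. Since it is a linear combination of cycles, the sum $\sum_e\theta(e,p)\varphi(e)$ is constant on each face, and increases by $\varphi(e)$ when $p$ crosses $e$ from right to left.

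Angles also detect crossings, in the following classical way. Suppose that $e$ and $f$ have no common end, and that $f$ is directed from $u$ to $v$. Let
\[
\theta(e,\partial f):=\theta(e,v)-\theta(e,u)\qquad\text{and}\qquad I(e,f):=\theta(e,\partial f)-\theta(f,\partial e).
\]

\begin{lem}
\label{angle-lem}
If $e$ and $f$ cross, then $I(e,f)=\pm1$. Otherwise $I(e,f)=0$.
\end{lem}

\begin{proof}
Parametrize both arcs piecewise linearly by $[0,1]$, and map the unit square to the plane by $(s,t)\mapsto e(s)-f(t)$. Adding the angles along the four sides shows that the image of the boundary winds $-I(e,f)$ times around the origin. If the arcs are disjoint, then the map has no zero, so this winding number is $0$. If they cross, then the map has just one zero, near which it is affine and invertible. So the winding number is $\pm1$.
\end{proof}

We are ready for the main argument, so we recall the statement.

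\begin{thmTwo}
Let $k\ge2$. If $G$ has $n$ vertices, $m$ edges, and minimum degree at least $k$, then
$\Cr(G)\ge\binom k2\bigl(m-(k+1)n+\binom{k+2}2\bigr)$.
\end{thmTwo}

\begin{proof}
We write down a space $X$ of candidates for a potential, and map each candidate to a list of its defects. By Lemma~\ref{potential-lem}, this map is injective. We then show that its image fills at most half of the space $Y$ of all lists.

An element of $X$ consists of an arbitrary linear map $C\colon P_{k-2}\to P_k$ and an arbitrary polynomial $F_e\in P_{k-2}$ for each edge $e$. Its candidate potential is given, at points $p$ off the drawing, by
\begin{equation}
\label{candidate}
U_p(Q):=C(Q)+\sum_e\theta(e,p)\,Q(e)\,\ell_eF_e,\qquad J_e:=\ell_eF_e.
\end{equation}
Let $L$ be the space of polynomials in one variable of degree at most $k$. Let $\sigma(v,f)$ be $1$ if $v$ is the head of $f$, and $-1$ if $v$ is its tail. The defects are a number $x_{e,f}$ for each ordered pair of crossing edges, and linear maps $A_v\colon P_{k-2}\to L$ and $B_v\colon L\to P_{k-2}$ for each vertex $v$. They are defined by
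\begin{align*}
x_{e,f}&:=F_e(f),\\
A_v(Q)(w)&:=C(Q)(v,w)+\sum_{e\not\ni v}\theta(e,v)\,Q(e)\,\ell_e(v,w)F_e(v,w),\\
B_v(g)&:=\sum_{f=uv}\sigma(v,f)\,g(u)\,F_f,
\end{align*}
where the last sum is over the edges at $v$. Let $Y$ be the space of all lists $(x,A,B)$ of such numbers and linear maps. We have defined a linear map $\Phi\colon X\to Y$, and
\begin{equation}
\label{dims}
\dim X=\binom k2\left(m+\binom{k+2}2\right),\qquad
\dim Y=2\Cr(G)+2n(k+1)\binom k2.
\end{equation}

\smallskip
\emph{The map $\Phi$ is injective.}
Suppose that all defects are zero. Fix $Q\in P_{k-2}$ and real numbers $z,w$. The function $e\mapsto Q(e)J_e(z,w)$ is a circulation. Indeed, its net inflow at $v$ is $B_v(g)(z,w)$, where $g\in L$ is given by $g(u)=Q(v,u)\,\ell_v(z,w)\,(z-u)(w-u)$. Hence $U_p$ depends only on the face containing $p$, and (P1) holds. Condition (P2) holds because $x=0$. For (P3), evaluate \eqref{candidate} at $(v,w)$, which kills the terms from edges at $v$. Letting $p$ tend to $v$ within a corner gives $U_p(Q)(v,w)=A_v(Q)(w)=0$. So \eqref{candidate} is a $k$-potential. By Lemma~\ref{potential-lem} every $F_e$ is zero, and then so is $C$.

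\smallskip
\emph{The image of $\Phi$ has dimension at most $\frac12\dim Y$.}
Define a bilinear form on $Y$ by
\[
\Omega\bigl((x,A,B),(x',A',B')\bigr):=\sum_v\bigl(\tr(A_vB'_v)-\tr(A'_vB_v)\bigr)-\sum_{(e,f)}I(e,f)\,\ell_e(f)\,x_{e,f}\,x'_{f,e},
\]
where the last sum is over ordered pairs of crossing edges. This form is nondegenerate, since the trace pairing is perfect and each coefficient $I(e,f)\ell_e(f)$ is nonzero. A subspace on which $\Omega$ vanishes lies in its own orthogonal complement, and so has dimension at most $\frac12\dim Y$. Thus it suffices to show that $\Omega$ vanishes on the image of $\Phi$.

Let $(x,A,B)$ and $(x',A',B')$ be the images of $(C,F)$ and $(C',F')$. Since $B'_v$ is a sum of the maps $g\mapsto\sigma(v,f)g(u)F'_f$, we have
\[
\tr(A_vB'_v)=\sum_{f=uv}\sigma(v,f)\,A_v(F'_f)(u).
\]
Now sum over $v$ and expand $A_v$. Each edge $f$ appears twice, with opposite signs, so the terms $C(F'_f)(f)$ cancel. The terms in which $e$ and $f$ share an end are zero, since $\ell_e(f)=0$. What remains is
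\[
\sum_v\tr(A_vB'_v)=\sum_{e,f}\theta(e,\partial f)\,\ell_e(f)\,F_e(f)\,F'_f(e),
\]
summed over ordered pairs of edges with no common end. Exchanging the two elements of $X$, and also the names $e$ and $f$, gives
\[
\sum_v\tr(A'_vB_v)=\sum_{e,f}\theta(f,\partial e)\,\ell_e(f)\,F_e(f)\,F'_f(e).
\]
The difference is $\sum_{e,f}I(e,f)\ell_e(f)F_e(f)F'_f(e)$. By Lemma~\ref{angle-lem} only crossing pairs contribute, so this is exactly the last sum in $\Omega$. Hence $\Omega$ vanishes on the image of $\Phi$.

\smallskip
Together these two facts give $\dim X\le\frac12\dim Y$. By \eqref{dims}, this is the desired inequality.
\end{proof}

\section{Handling \texorpdfstring{$\bm r$}{r}-critical graphs of every order}
\label{critical-sec}

Here we use two earlier results. The first includes the Four Color Theorem and the case $r=6$, which is due to Oporowski and Zhao~\cite{OZ}. We need it only for $r\le10$.

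\begin{thmA}[\cite{ACF}]
\label{small-thm}
Albertson's Conjecture holds for $r\le12$.
\end{thmA}

\begin{thmA}[\cite{dirac}]
\label{dirac-thm}
Let $r\ge4$. If an $r$-critical graph other than $K_r$ has $n$ vertices and $m$ edges, then $2m\ge(r-1)n+r-3$.
\end{thmA}

To finish, we take the largest $k$ for which the average degree is guaranteed to be at least $2(k+1)$. With this choice, large values of $n$ do no harm in Theorem~\ref{thm2}.

\begin{thmOne}
For every $r$, if $G$ is $r$-critical, then $\Cr(G)\ge\Cr(K_r)$.
\end{thmOne}

\begin{proof}
By Theorem~\ref{small-thm} we may assume that $r\ge11$, and clearly we may assume that $G\ne K_r$. Let $G$ have $n$ vertices and $m$ edges. Let $k:=\floor{(r-3)/2}$ and $q:=\floor{r/2}$. Then $k\ge4$, and \eqref{hill} reads $\Cr(K_r)\le\binom{k+1}2\binom q2$. Since $G$ is $r$-critical, its minimum degree is at least $r-1$, so Theorem~\ref{thm2} applies.

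If $r$ is odd, then $r=2k+3$ and $q=k+1$. Theorem~\ref{dirac-thm} gives $m-(k+1)n\ge k=q-1$, while $\binom{k+2}2=\binom q2+q$. If $r$ is even, then $r=2k+4$ and $q=k+2$. Theorem~\ref{dirac-thm} gives $m-(k+1)n\ge(n+r-3)/2\ge r-2=2(q-1)$, while $\binom{k+2}2=\binom q2$. In both cases,
\[
m-(k+1)n+\binom{k+2}2\ge\binom q2+2(q-1)=\binom q2\left(1+\frac4q\right).
\]
Finally, $q\le k+2\le2(k-1)$. So Theorem~\ref{thm2} yields
\[
\Cr(G)\ge\binom k2\left(1+\frac2{k-1}\right)\binom q2=\binom{k+1}2\binom q2\ge\Cr(K_r).\qedhere
\]
\end{proof}

\end{document}
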